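\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\surf}{(\Sigma,\MM)}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nott}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\re}{\sim_{\mathrm{r.e.}}}
\newcommand{\un}{\sim_{\mathrm{u}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tF}{\widetilde{F}}

\title[Non-degenerate potentials for closed surfaces]{Classification of non-degenerate potentials for triangulations of closed surfaces of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

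\begin{document}

\begin{abstract}
We classify the non-degenerate potentials on the quivers of triangulations of closed surfaces of positive genus, up to right-equivalence and up to weak right-equivalence. The ground field is arbitrary, except that for the once-punctured torus its characteristic must differ from $2$. For one puncture and genus at least two, the right-equivalence classes correspond to power series in one variable, up to substitutions tangent to the identity. Over an algebraically closed field of characteristic zero, it follows that the known potentials exhaust the weak classes. The torus behaves differently: it carries continuous families of weak classes, for which we give normal forms. With two or more punctures, a single scalar is a complete invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To attach a Jacobian algebra or a 3-Calabi-Yau category to a cluster algebra, one must choose a non-degenerate potential on its quiver \cite{DWZ}. It therefore matters how many choices there are. Let $Q(\tau)$ be the quiver of a triangulation $\tau$ of a closed surface of positive genus. If there are at least three punctures, Geiss-Labardini-Schr\"oer \cite[Theorem 8.4]{GLS} proved that over $\mathbb{C}$ there is only one choice up to weak right-equivalence. This fact enters Bridgeland-Smith's computation of auto-equivalence groups \cite[Theorem 9.9]{BS} and Smith's embedding of these categories into Fukaya categories \cite{Smith}.

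Geuenich-Labardini-Miranda \cite[Theorem 1.1]{GLM} extended the uniqueness to two punctures, over algebraically closed fields. For one puncture they showed that in characteristic zero there are infinitely many weak right-equivalence classes. This leaves the problem of finding them all, which we address here.

Let $K$ be a field and $\Nott=t+t^2K[[t]]$, a group under composition. Write $T(\tau)$ for the sum of the 3-cycles given by the triangles of $\tau$, and $\G_p$ for the cycle around a puncture $p$. For a family $F=(F_p)$ of series in $tK[[t]]$ put
\[
S(\tau,F)=T(\tau)+\sum_{p}F_p(\G_p).
\]
If there is only one puncture we drop the index $p$. For the once-punctured torus, $Q(\tau)$ is the Markov quiver, with arrows $x_i,y_i:i\to i+1$ for $i\in\mathbb{Z}/3$. For $P\in tK[[t]]$ we then put
\[
W_P=x_2y_1y_0+y_2x_1y_0+y_2y_1x_0+P(x_2x_1x_0).
\]

\begin{thm}\label{thm:main}
Let $\tau$ be an ideal triangulation of a closed surface $\surf$ of genus $\gamma\geq1$.
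\begin{enumerate}
\item Suppose $|\MM|=1$ and $\gamma\geq2$. A potential on $Q(\tau)$ is non-degenerate if and only if it is right-equivalent to some $S(\tau,F)$. The potentials $S(\tau,F)$ and $S(\tau,\tF)$ are right-equivalent if and only if $\tF=F\circ\phi$ for some $\phi\in\Nott$.
\item Suppose $|\MM|=1$, $\gamma=1$ and $\operatorname{char}K\neq2$. A potential on $Q(\tau)$ is non-degenerate if and only if it is right-equivalent to some $W_P$. The potentials $W_P$ and $W_{\tP}$ are right-equivalent if and only if there is an odd series $\psi$, with $\psi'(0)$ a non-zero square, such that $\tP-P\circ\psi$ is odd and divisible by $t^3(\tP')^2$.
\item Suppose $|\MM|\geq2$. The right-equivalence classes of non-degenerate potentials on $Q(\tau)$ are in bijection with $K^\times$, and the weak right-equivalence classes with $K^\times/(K^\times)^{4\gamma-4+|\MM|}$.
\end{enumerate}
\end{thm}

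Parts (1) and (2) also determine the weak classes. Indeed, rescaling one arrow in each of the $4\gamma-2$ triangles, respectively the three arrows $x_i$, gives right-equivalences
\begin{equation}\label{eq:scaling}
\lambda S(\tau,F)\re S\big(\tau,\lambda F(\lambda^{2-4\gamma}t)\big),\qquad
\lambda W_P\re W_{\lambda P(\lambda^{-3}t)}\qquad(\lambda\in K^\times).
\end{equation}
In characteristic zero the answer becomes a list.

\begin{coro}\label{coro:char0}
Suppose $|\MM|=1$ and $\operatorname{char}K=0$.
\begin{enumerate}
\item If $\gamma\geq2$, every non-degenerate potential is right-equivalent to exactly one of
\[
T(\tau),\qquad T(\tau)+c\,\G^n\quad(n\geq1,\ c\in K^\times).
\]
If $K$ is algebraically closed, it is weakly right-equivalent to exactly one of $T(\tau)$ and $T(\tau)+\G^n$, $n\geq1$.
\item If $\gamma=1$, every non-degenerate potential is right-equivalent to some $W_P$, where $P$ is zero, or an odd monomial, or the sum of a non-zero even monomial and an odd polynomial of degree less than $2\ord P$. Here monomials carry arbitrary coefficients. Such a $P$ is unique up to the substitutions $t\mapsto\mu^2t$, $\mu\in K^\times$. The potentials $W_{t^3+t^4+ct^5}$, $c\in K$, are pairwise not weakly right-equivalent.
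\end{enumerate}
\end{coro}

Thus over $\mathbb{C}$ a once-punctured surface has countably many weak classes if $\gamma\geq2$, and uncountably many if $\gamma=1$.

Parts (1) and (3) of Theorem \ref{thm:main} rest on the next result, which does not involve non-degeneracy. The \emph{dual graph} of $\tau$ has the triangles as vertices and the arcs as edges.

\begin{thm}\label{thm:unitriangular}
Let $\tau$ be a triangulation of a closed surface such that every puncture has valency at least $4$ and every edge of the dual graph lies on a circuit.
\begin{enumerate}
\item Every potential on $Q(\tau)$ with cubic part $T(\tau)$ is taken to some $S(\tau,F)$ by a unitriangular automorphism.
\item A unitriangular right-equivalence from $S(\tau,F)$ to $S(\tau,\tF)$ exists if and only if for every puncture $p$ there is $\phi_p\in\Nott$ with $\tF_p=F_p\circ\phi_p$.
\end{enumerate}
\end{thm}

One case is not completely settled here: the once-punctured torus in characteristic $2$. For it we decide which potentials are non-degenerate (Proposition \ref{prop:concise}), but we classify only those with cubic part $T(\tau)$ (Theorem \ref{thm:one-puncture}). This is enough to show that part (1) of \cite[Theorem 1.1]{GLM} holds over every field.

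The potentials $S(\tau,F)$ are not new. Their compatibility with flips is due to Labardini \cite{LF} for linear $F$, to Ladkani \cite{Lad13} for $F=0$, and to \cite[Theorem 3.1]{GLM} for monomials. Ladkani \cite[\S9]{Lad16} had already obtained infinitely many non-degenerate potentials of this shape with non-isomorphic Jacobian algebras. Part (1) of Theorem \ref{thm:unitriangular} is essentially \cite[Proposition 2.6]{GLM}. Our contribution is part (2) and the treatment of the torus.

On the Markov quiver, the potential $W_0$ goes back to \cite{GLS}, and an infinite sequence of classes was found in Geuenich's thesis \cite{Geu}. We know that thesis only through \cite{GLM}, and it may overlap with Proposition \ref{prop:concise}. The shape of $W_P$ is modelled on the Type D normal forms of Brown-Wemyss \cite{BW}, who classify Jacobian algebras on the two-loop quiver up to isomorphism. In our setting right-equivalence is strictly finer than isomorphism of Jacobian algebras, even if scalar multiples are allowed (Remark \ref{rem:jacobian}).

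Section \ref{sec:prelim} contains some general lemmas and the proof of Theorem \ref{thm:unitriangular}. The three parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:one}, \ref{sec:torus} and \ref{sec:many}, in this order.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{DWZ}. Paths are composed from right to left, $\m$ is the arrow ideal of the complete path algebra, and $J(S)$ is the Jacobian ideal of $S$. Equalities between potentials are meant up to cyclic equivalence. Automorphisms fix the vertex idempotents, and arrows not mentioned in a substitution are fixed. We write $S\re S'$ if some automorphism takes $S$ to $S'$. Weak right-equivalence means $S\re\lambda S'$ for some $\lambda\in K^\times$.

An automorphism $\varphi$ is \emph{unitriangular of depth at least $n\geq1$} if $\varphi(a)-a\in\m^{n+1}$ for all arrows $a$. We write $S\un S'$ if a unitriangular automorphism takes $S$ to $S'$. Every automorphism is a linear one followed by a unitriangular one. We use the following facts.
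\begin{itemize}
\item[(F1)] $\varphi(J(S))=J(\varphi(S))$ for every automorphism $\varphi$ \cite[Proposition 3.7]{DWZ}.
\item[(F2)] An infinite composition of unitriangular automorphisms converges if their depths tend to infinity \cite[Lemma 2.4]{LF}.
\item[(F3)] Mutation is an involution on right-equivalence classes of reduced QPs \cite[Theorems 5.2 and 5.7]{DWZ}, and it commutes with rescaling the potential. Any two ideal triangulations are connected by flips, and flips induce quiver mutations \cite{FST}. So the sets of (weak) classes of non-degenerate potentials on the various $Q(\tau)$ are in bijection.
\item[(F4)] If a full subquiver is an oriented cycle, this cycle appears in every non-degenerate potential \cite[Proposition 2.4]{GLS}. The proof given there works over any field.
\end{itemize}

Let $S\in\m^3$ be a potential with cubic part $C$. For each arrow $a$, let $\omega_a$ be a combination of paths of length $\ell-2\geq2$ parallel to $a$. The substitution $a\mapsto a-\omega_a$ has depth at least $\ell-3$. It changes $S$ by $-\sum_a\omega_a\partial_aC$ plus terms of length greater than $\ell$. By (F2), we may remove terms of the form $\sum_a\omega_a\partial_aC$ in this way for $\ell=4,5,\dots$ in turn. We call this standard procedure \emph{elimination}.

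The first lemma is a non-commutative form of Tougeron's lemma \cite{Tou}. For finite determinacy of potentials in characteristic zero, see \cite{HZ}.

\begin{lemma}[Removing products of two derivatives]\label{lem:tougeron}
Let $S\in\m^3$ be a potential and $n\geq0$. Let $N$ be a possibly infinite linear combination of potentials $u(\partial_aS)v(\partial_bS)$, where $u,v$ are paths of total length at least $n$. Then $S+N\un S$, by an automorphism of depth at least $n+1$.
\end{lemma}

\begin{proof}
Let $J_n$ consist of the possibly infinite combinations of elements $u(\partial_aS)v$ with $u,v$ of total length at least $n$. Write $N=\sum_b\omega_b\partial_bS$ with $\omega_b\in J_n\subseteq\m^{n+2}$, and put $\varphi(b)=b-\omega_b$.

Since $S\in\m^3$, each term of $\varphi(S)-S+N$ has two factors $\omega_b$ and at least one further factor in $\m$. Since $\partial_aS\in\m^2$, we have $\varphi(\partial_aS)-\partial_aS\in J_1$. Also, $\varphi-\mathrm{id}$ increases the length of paths. Hence $\varphi(S+N)=S+N'$, where after rotation $N'$ satisfies the hypothesis with $n+1$ in place of $n$. Iterate and use (F2).
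\end{proof}

\begin{lemma}[Making a right-equivalence homogeneous]\label{lem:homogeneous}
Give each arrow $a$ a weight $w(a)\in\mathbb{Z}$, and extend $w$ additively to paths. If $S,S'$ are potentials of weight $0$ and $S\un S'$, then some weight-preserving unitriangular automorphism takes $S$ to $S'$.
\end{lemma}

\begin{proof}
Call a unitriangular automorphism $\theta$ \emph{negative} if, for all $a$, the element $\theta(a)-a$ involves only paths of weight $<w(a)$. Call it \emph{non-negative} if these weights are all $\geq w(a)$. Both classes are closed under composition and limits.

Suppose $\theta$ has depth at least $n$. Write the length $n+1$ part of $\theta(a)$ as $\omega_a^-+\omega_a^+$, with weights $<w(a)$ and $\geq w(a)$ respectively. Put $\theta_\pm(a)=a\pm\omega_a^\pm$. Then $\theta_-\theta\theta_+^{-1}$ has depth at least $n+1$.

Start from a unitriangular $\varphi$ with $\varphi(S)=S'$ and iterate this step. In the limit we get $\varphi_-\varphi=\varphi_+$, with $\varphi_-$ negative and $\varphi_+$ non-negative. Thus $\varphi_+(S)=\varphi_-(S')$. Let $\varphi_0(a)$ be the part of $\varphi_+(a)$ of weight $w(a)$. Comparing the parts of weight $0$ gives $\varphi_0(S)=S'$.
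\end{proof}

For the rest of this section, $\tau$ is as in Theorem \ref{thm:unitriangular}. The arrows of $Q(\tau)$ are the corners of the triangles. For an arrow $a$, let $a^\circ$ be the other arrow with the same tail. As in \cite{Lad12}, let $f(a)$ be the arrow following $a$ in its triangle, and let $g(a)=f(a)^\circ$ be the arrow following $a$ around its puncture. Let $\G(a)$ be the rotation of $\G_p$ whose first arrow is $a$, where $p$ is the puncture of $a$.

Two consecutive arrows of a path form either $g(a)a$ or $f(a)a=\partial_{f^2(a)}T(\tau)$. We call the latter an \emph{$f$-turn}. In a cycle, the last and first arrows also count as consecutive. The cycles without $f$-turns are the rotations of the powers $\G_p^n$. Hence every potential is the sum of a unique $\sum_pF_p(\G_p)$ and a combination of cycles with $f$-turns. We call $(F_p)$ its \emph{$g$-part}. Let $I$ be the closed ideal generated by the paths $f(a)a$.

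\begin{lemma}[Transformation of the $g$-part]\label{lem:gpart}
Suppose that $\varphi(a)\equiv a\,u_a(\G(a))$ modulo $I$ for every arrow $a$, where $u_a\in1+tK[[t]]$. If $S$ has $g$-part $(F_p)$, then $\varphi(S)$ has $g$-part $(F_p\circ\phi_p)$. Here $\phi_p=t\prod u_a$, the product being over the arrows around $p$.
\end{lemma}

\begin{proof}
Modulo $I$, each path in $\varphi(a)$ begins and ends with $a$. So $\varphi$ sends a cycle with an $f$-turn to a combination of such cycles. From $a\,\G(a)=\G(g(a))\,a$ we get $\varphi(\G_p)\equiv\phi_p(\G_p)$ modulo $I$.
\end{proof}

Choose circuits covering all edges of the dual graph, and add up unit flows around them with coefficients $1,2,4,\dots$. The result is an integer flow that vanishes on no edge. Let $\eta(a)$ be the amount entering the triangle of $a$ through the arc that is the tail of $a$. Then
\[
\eta(a)\neq0,\qquad\eta(a^\circ)=-\eta(a),\qquad\eta(a)+\eta(f(a))+\eta(f^2(a))=0.
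\]
Define $w(a)=\eta(a)+\eta(f(a))=\eta(a)-\eta(g(a))$. Every $S(\tau,F)$ has weight $0$.

\begin{lemma}[Paths and cycles of prescribed weight]\label{lem:weights}\leavevmode
\begin{enumerate}
\item A path of positive length without $f$-turns that is parallel to $a$ and has weight $w(a)$ equals $a\,\G(a)^n$ for some $n\geq0$.
\item A cycle of weight $0$ and length at least $4$ that has an $f$-turn is a rotation of $\omega f(a)a$, for some arrow $a$ and some path $\omega\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the path be $a_\ell\cdots a_1$. Its weight telescopes to $\eta(a_1)-\eta(g(a_\ell))$. We have $a_1\in\{a,a^\circ\}$ and $g(a_\ell)\in\{g(a),f(a)\}$. So the weight is $\pm\eta(a)\pm\eta(f(a))$, and both signs are positive exactly when $a_1=a_\ell=a$. Since $\eta(a)$, $\eta(f(a))$ and their sum are non-zero, no other choice of signs gives $w(a)$.

(2) The weight of a cycle $a_\ell\cdots a_1$ is $\sum_i\big(\eta(a_{i+1})-\eta(g(a_i))\big)$, with indices modulo $\ell$. This is the sum of $2\eta(f(a))$ over its $f$-turns $f(a)a$. If there is only one $f$-turn, the weight is non-zero. If there are exactly two and they overlap in $f^2(a)f(a)a$, the weight is $-2\eta(a)\neq0$. If there are three or more, two of them are disjoint, because $\ell\geq4$. So the cycle has two disjoint $f$-turns.
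\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitriangular}]
(1) A cycle with an $f$-turn is a rotation of some $\omega\,\partial_bT(\tau)$, so elimination applies.

(2) Suppose $S(\tau,F)\un S(\tau,\tF)$. By Lemma \ref{lem:homogeneous} the right-equivalence can be chosen to preserve weights. By Lemma \ref{lem:weights}(1) it then satisfies the hypothesis of Lemma \ref{lem:gpart}, and $\tF_p=F_p\circ\phi_p$ follows.

Conversely, let $\phi_p=tu_p\in\Nott$. Choose one arrow $a_p$ around each puncture and substitute $a_p\mapsto a_pu_p(\G(a_p))$. This turns $S(\tau,F)$ into a potential of weight $0$ with cubic part $T(\tau)$ and $g$-part $(F_p\circ\phi_p)$. Now eliminate the cycles of length at least $4$ that have an $f$-turn. By Lemma \ref{lem:weights}(2), each step can be carried out by a substitution $b\mapsto b-\omega_b$ with $\omega_b\in I$ of weight $w(b)$. Such a step keeps the weight equal to $0$ and, by Lemma \ref{lem:gpart}, does not change the $g$-part. The limit is $S(\tau,(F_p\circ\phi_p))$.
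\end{proof}

\begin{lemma}[Triangulations without double arrows]\label{lem:simple}
Suppose in addition that $Q(\tau)$ has no double arrows.
\begin{enumerate}
\item Every non-degenerate potential is right-equivalent to some $S(\tau,F)$.
\item A linear automorphism fixing $T(\tau)$ multiplies each $\G_p$ by a scalar $\lambda_p$, with $\prod_p\lambda_p=1$. Every family of scalars with product $1$ occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A 3-cycle has an $f$-turn, because all valencies are at least $4$. As there are no double arrows, it is a triangle. By (F4) all triangles appear in a non-degenerate potential, so rescaling arrows makes its cubic part $T(\tau)$. Apply Theorem \ref{thm:unitriangular}(1).

(2) A linear automorphism rescales the arrows. It fixes $T(\tau)$ exactly when the product of the scalars over each triangle is $1$. Each arrow lies in one triangle and in one $\G_p$, so $\prod_p\lambda_p=1$. If $p\neq q$ are joined by an arc, we can rescale the corners at $p$ and $q$ of an adjacent triangle by $\lambda$ and $\lambda^{-1}$. Since $\Sigma$ is connected, these rescalings produce every family with product $1$.
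\end{proof}

\section{Once-punctured surfaces}\label{sec:one}

In this section $|\MM|=1$, $\gamma\geq1$ and $K$ is arbitrary. No triangulation has self-folded triangles, and the puncture has valency $12\gamma-6$. We include a proof of the next statement for completeness. It uses the substitutions of \cite[Theorem 3.1]{GLM}; see also \cite[\S9]{Lad16}.

\begin{prop}\label{prop:flip}
If $\sigma$ is obtained from $\tau$ by flipping $k$, then $\mu_k(Q(\tau),S(\tau,F))$ is right-equivalent to $(Q(\sigma),S(\sigma,F))$. In particular, $S(\tau,F)$ is non-degenerate.
\end{prop}

\begin{proof}
Let $a_ib_ic_i$, $i=1,2$, be the two triangles containing $k$, with $c_i$ ending and $b_i$ starting at $k$. The cycle $\G$ passes through $k$ along $b_2c_1$ and $b_1c_2$. The premutated potential is therefore
\[
T(\sigma)+\sum_{i}(a_i+c_i^*b_i^*)[b_ic_i]+F([\G]),
\]
and the arrows $[b_ic_i]$ occur only where displayed. The cycle $[\G]$ contains each $a_i$ once. The flip cuts the corner $a_i$ in two, so replacing each $a_i$ by $c_i^*b_i^*$ in $[\G]$ gives the cycle of $Q(\sigma)$ around the puncture. Hence the substitution $a_i\mapsto a_i-c_i^*b_i^*$, in which the two signs cancel, yields
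\[
S(\sigma,F)+\sum_ia_i\big([b_ic_i]+v_i\big).
\]
Here $v_1,v_2\in\m^2$ involve neither $[b_1c_1]$ nor $[b_2c_2]$. The substitution $[b_ic_i]\mapsto[b_ic_i]-v_i$ splits off the trivial part.
\end{proof}

\begin{lemma}\label{lem:linear-torus}
For the once-punctured torus, a linear automorphism fixing $T(\tau)$ takes $\G$ to a rotation of $\G$.
\end{lemma}

\begin{proof}
Write $T(\tau)=a_1b_1c_1+a_2b_2c_2$. The span of $\partial_{a_1}T(\tau)=b_1c_1$ and $\partial_{a_2}T(\tau)=b_2c_2$ contains exactly two lines of rank one tensors, and likewise for the other two pairs of arrows. So the automorphism sends arrows to multiples of arrows. It preserves or exchanges the two triangles, and the product of the scalars over each triangle is $1$. The claim follows, since $\G=a_1b_2c_1a_2b_1c_2$ up to rotation.
\end{proof}

The following theorem and Proposition \ref{prop:flip} prove part (1) of Theorem \ref{thm:main}.

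\begin{thm}\label{thm:one-puncture}
We have $S(\tau,F)\re S(\tau,\tF)$ if and only if $\tF\in F\circ\Nott$. If $\gamma\geq2$, every non-degenerate potential is right-equivalent to some $S(\tau,F)$. If $\gamma=1$, so is every potential with cubic part $T(\tau)$.
\end{thm}

\begin{proof}
By (F3) and Proposition \ref{prop:flip}, it is enough to treat one triangulation. For $\gamma=1$ the dual graph of any triangulation consists of three parallel edges, so Theorem \ref{thm:unitriangular} applies.

For $\gamma\geq2$, glue the opposite sides of a polygon with vertices $v_0,\dots,v_{4\gamma-1}$, and take the triangles $v_0v_kv_{k+1}$, $1\leq k\leq4\gamma-2$. The dual graph is the path $1,2,\dots,4\gamma-2$ together with the edges
\[
\{1,2\gamma\},\qquad\{2\gamma-1,4\gamma-2\},\qquad\{k,k+2\gamma\}\quad(1\leq k\leq2\gamma-2).
\]
Every edge lies on a circuit. There are no multiple edges, so $Q(\tau)$ has no double arrows. Thus Theorem \ref{thm:unitriangular} and Lemma \ref{lem:simple} apply.

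This gives the last two assertions. For the first, note that the linear part of a right-equivalence from $S(\tau,F)$ to $S(\tau,\tF)$ fixes $T(\tau)$. By Lemmas \ref{lem:simple}(2) and \ref{lem:linear-torus} it fixes $S(\tau,F)$. So right-equivalence implies $S(\tau,F)\un S(\tau,\tF)$, and we conclude by Theorem \ref{thm:unitriangular}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:char0}(1)]
The group $\Nott$ preserves leading terms. In characteristic zero, a series $ct^nu$ with $u(0)=1$ equals $c\,(tu^{1/n})^n$, so it lies in the orbit of $ct^n$. By \eqref{eq:scaling}, weak right-equivalence preserves $n$ and multiplies $c$ by an arbitrary $(n(4\gamma-2)-1)$-th power.
\end{proof}

\begin{remark}
Over any field and for any $\gamma\geq1$, the order of $F$ is an invariant of the weak class of $S(\tau,F)$. So there are always infinitely many weak classes. In characteristic $p>0$ monomials no longer suffice: the series $t^p+t^{p+1}$ has non-zero derivative, so it is not in the orbit of $t^p$.
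\end{remark}

\section{The once-punctured torus}\label{sec:torus}

Put $A_i=Kx_i\oplus Ky_i$. The cubic part of a potential on the Markov quiver is a tensor $C\in A_2\otimes A_1\otimes A_0$. Let $L_i(C)\subseteq A_{i+2}\otimes A_{i+1}$ be spanned by $\partial_{x_i}C$ and $\partial_{y_i}C$. Call $C$ \emph{concise} if all three spaces $L_i(C)$ have dimension $2$.

A plane in $A_1\otimes A_0$ containing no tensor of rank two has the form $a\otimes A_0$ or $A_1\otimes a$. Therefore $C$ is concise if and only if $L_2(C)$ is a plane containing a tensor of rank two.

\begin{prop}\label{prop:concise}
Over any field, a potential on the Markov quiver is non-degenerate if and only if its cubic part is concise.
\end{prop}

\begin{proof}
Mutate at the vertex $1$. The composite arrows span $A_1\otimes A_0$. The quadratic part of the premutated potential is $x_2z_1+y_2z_2$, where $z_1=\partial_{x_2}C$ and $z_2=\partial_{y_2}C$. So the mutation is 2-acyclic exactly when $\dim L_2(C)=2$. By symmetry, conciseness is necessary.

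Suppose $C$ is concise. Complete $z_1,z_2$ to a basis $z_1,\dots,z_4$, and let $r_1,\dots,r_4\in A_0^*\otimes A_1^*$ be the dual basis. The premutated potential is $x_2z_1+y_2z_2+\sum_jz_jr_j$ modulo $\m^4$. Its reduced part is a potential on a Markov quiver, with cubic part $z_3r_3+z_4r_4$. The plane spanned by $r_3,r_4$ is the annihilator of $L_2(C)$. It is not of one of the two excluded forms, since $L_2(C)$ is not. So mutations preserve conciseness, and conciseness is sufficient.
\end{proof}

From now on $\operatorname{char}K\neq2$. Put $x=\sum x_i$, $y=\sum y_i$ and $z=x_2x_1x_0$. Then $W_P=xy^2+P(z)$, and
\[
\partial_{y_i}W_P=(xy+yx)e_{i+1},\qquad\partial_{x_i}W_P=\big(y^2+x^2P'(x^3)\big)e_{i+1}.
\]
The cubic part of $W_P$ is $C_d=xy^2+dz$, where $d=P'(0)$. A path has \emph{type} $(\alpha,\beta)$ if it contains $\alpha$ arrows $x_i$ and $\beta$ arrows $y_i$.

For $h\in K[[t]]$ we write $\bar h(t)=h(-t)$, and $h_+$, $h_-$ for the even and odd parts. The symbol $h_\pm'$ means $(h_\pm)'$, and $O(h)$ denotes an element of the ideal $(h)$. Note that $h'_\pm=O(h')$. We use Taylor's formula only in the form $h(u+v)=h(u)+h'(u)v+O(v^2)$, which holds in every characteristic.

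\begin{lemma}\label{lem:odd-cycles}
A cycle of type $(\alpha,\beta)$, with $\alpha,\beta\geq1$ not both even, is cyclically equivalent to $\sum_i\omega_i\partial_{y_i}W_0$, where the $\omega_i$ are combinations of paths of type $(\alpha-1,\beta-1)$.
\end{lemma}

\begin{proof}
Work modulo rotations and the relations $xy+yx=0$, all of which preserve types. The cycle equals $\pm c_i$ for some $i$, where $c_i=e_ix^\alpha y^\beta$. Rotating one letter $x$ gives $c_i=(-1)^\beta c_{i-1}$. Rotating one letter $y$ gives $c_i=(-1)^\alpha c_{i+1}$. One of these signs is $-1$, and using that relation three times gives $c_i=-c_i$.
\end{proof}

\begin{prop}\label{prop:normal}
A potential is non-degenerate if and only if it is right-equivalent to some $W_P$.
\end{prop}

\begin{proof}
The plane $L_2(C_d)$ consists of the matrices $\left(\begin{smallmatrix}\alpha d&\beta\\ \beta&\alpha\end{smallmatrix}\right)$, so $C_d$ is concise.

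Conversely, let $C$ be concise. After a change of bases in $A_0$ and $A_1$, the plane $L_2(C)$ is spanned by the identity and a non-zero matrix of trace zero. The latter is conjugate to some $\left(\begin{smallmatrix}0&d\\1&0\end{smallmatrix}\right)$. Exchanging rows gives $L_2(C_d)$, and a change of basis in $A_2$ then gives $C=C_d$.

Modulo the relations $xy+yx=0$ and $y^2+dx^2=0$, each cycle is a multiple of some $x^{3n}e_i$ or $x^{3n-1}ye_i$. The former is a rotation of $z^n$, and the latter is covered by Lemma \ref{lem:odd-cycles}. Elimination now produces some $W_P$.
\end{proof}

\begin{lemma}[Odd substitutions]\label{lem:odd-subst}\leavevmode
\begin{enumerate}
\item Let $U\in\m^\ell$, $\ell\geq4$, involve only cycles of types $(\alpha,\beta)$ with $\alpha$ odd and $\beta>0$ even. Then $W_P+U\un W_P$, with depth at least $\ell-3$.
\item If $\psi$ is odd and $\psi'(0)$ is a non-zero square, then $W_P\re W_{P\circ\psi}$. If $\psi=t+O(t^\kappa)$ with $\kappa\geq3$, the right-equivalence can be chosen unitriangular of depth at least $3\kappa-3$.
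\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:odd-cycles}, the shortest terms of $U$ can be eliminated by a substitution $y_i\mapsto y_i-\omega_i$, where $\omega_i$ involves only paths of type (even, odd). This fixes $P(z)$, and the new terms again satisfy the hypothesis on $U$. So the process can be continued to the limit.

(2) The diagonal substitution $x_1\mapsto\mu x_1$, $x_2\mapsto\mu x_2$, $y_0\mapsto\mu^{-1}y_0$ takes $W_P$ to $W_{P(\mu^2t)}$. So we may assume $\psi=tu$, with $u$ even and $u(0)=1$. The substitution $x_0\mapsto x_0u(z)$ takes $W_P$ to $W_{P\circ\psi}+y_2y_1x_0(u(z)-1)$. Apply (1).
\end{proof}

\begin{lemma}\label{lem:hensel}
Let $U,V\in K[[t]]$ be even and $h\in t^2K[[t]]$. If $V=U+O(h\,U'^2)$, then $V=U\circ\chi$ for an odd series $\chi=t+O(h\,U')$.
\end{lemma}

\begin{proof}
We may assume $U'\neq0$. Put $\chi=t+U'\zeta$. The equation $V=U\circ\chi$ becomes
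\[
\zeta+\zeta^2Z(t,\zeta)=(V-U)/U'^2
\]
for some power series $Z$. It has a unique solution $\zeta\in tK[[t]]$, and $\zeta=O(h)$. The series $-\bar\chi=t+U'\bar\zeta$ also satisfies $V=U\circ(-\bar\chi)$. By uniqueness, $\chi$ is odd.
\end{proof}

\begin{prop}[Removing odd terms of high order]\label{prop:sufficient}
If $R$ is odd and $R=O(t^3P'^2)$, then $W_P\un W_{P+R}$.
\end{prop}

\begin{proof}
Assume $R\neq0$. The series $k=R/(P'\,\overline{P'})$ is odd, of order $\kappa\geq3$. Let $\xi\in\Nott$ be the solution of $\xi=t-2kP'(\xi)$, and put
\[
H=P'(\xi),\qquad P_1=P(\xi)+kH^2.
\]

\begin{claim}\label{claim:legendre}
$W_P\un W_{P_1}$, with depth at least $3\kappa-3$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:legendre}]
In this proof all series are evaluated at $z$. Let $\theta(x_0)=x_0\,\xi/z$, an automorphism of depth at least $3\kappa-3$, and put $B=y_2y_1x_0$. Then
\[
\theta(W_P)=xy^2+P(\xi)-2BkH/z,\qquad\theta(\partial_{x_0}W_P)\,x_0=B+zH.
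\]
Consider the potential
\[
N=(B+zH)^2\,k/z^2=B^2k/z^2+2BkH/z+kH^2.
\]
Lemma \ref{lem:tougeron} applies to $W_P$ and $\theta^{-1}(N)$, with $n=3\kappa-4$. Hence
\[
W_P\un\theta(W_P)+N=W_{P_1}+B^2k/z^2.
\]
As $k$ is odd, the last summand is removed by Lemma \ref{lem:odd-subst}(1).
\end{proof}

\begin{claim}\label{claim:even}
There is an odd $\psi=t+O(k)$ such that $P_1-P\circ\psi$ is odd and has the same leading term as $R$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:even}]
From $H=P'+O(kH)$ we get $H=P'\cdot(1+O(k))$. Hence
\begin{equation}\label{eq:P1}
P_1=P-kP'^2+O(k^2P'^2).
\end{equation}
The even and odd parts of $\xi$ are $\xi_+=-k(H-\bar H)$ and $\xi_-=t-k(H+\bar H)$. Since $H-\bar H=2P_+'(\xi_-)+O(\xi_+)$, we find $\xi_+=O(kP_+'(\xi_-))$. Taylor's formula at $\xi$ and at $\bar\xi$ gives
\[
2(P_1)_+=P(\xi)+P(\bar\xi)-\xi_+(H+\bar H)=P(\xi_-)+P(-\xi_-)+O(\xi_+^2).
\]
Thus $(P_1)_+=P_+\circ\xi_-+O(k^2P_+'(\xi_-)^2)$. By Lemma \ref{lem:hensel} there is an odd $\chi=t+O(k^2P')$ with $(P_1)_+=P_+\circ\xi_-\circ\chi$.

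Put $\psi=\xi_-\circ\chi$. Then $P_1-P\circ\psi$ is odd, and $\psi=t-2kP_-'+O(k^2P')$. Together with \eqref{eq:P1} this gives
\[
P_1-P\circ\psi=kP'(2P_-'-P')+O(k^2P'^2)=kP'\,\overline{P'}+O(k^2P'^2)=R+O(kR).\qedhere
\]
\end{proof}

Put $P_2=P_1\circ\psi^{-1}$. By Claim \ref{claim:legendre} and Lemma \ref{lem:odd-subst}(2), we have $W_P\un W_{P_2}$ with depth at least $3\kappa-3$. By Claim \ref{claim:even}, the series $R_2=P+R-P_2$ is odd and has larger order than $R$. Also $\ord P_2'=\ord P'$. Repeat the construction with $(P_2,R_2)$ in place of $(P,R)$. The numbers $\kappa$ increase strictly, so (F2) finishes the proof.
\end{proof}

We turn to the converse. Let $\iota$ be the involution $y_i\mapsto-y_i$ ($i\in\mathbb{Z}/3$). It fixes every $W_P$.

\begin{lemma}[Making a right-equivalence commute with $\iota$]\label{lem:iota}
If $W_P\re W_{\tP}$, then there is a right-equivalence from $W_P$ to $W_{\tP}$ that commutes with $\iota$.
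\end{lemma}

\begin{proof}
We first find a right-equivalence $\varphi$ whose linear part preserves each line $Ky_i$. Put $d=P'(0)$ and $\tilde d=\tP'(0)$. The determinant on $L_2(C_d)$ is the binary form $d\alpha^2-\beta^2$. A linear automorphism alters it only by a change of variables and a non-zero factor. So $\tilde d=\mu^2d$ for some $\mu\in K^\times$. After the diagonal substitution in the proof of Lemma \ref{lem:odd-subst}(2), we may assume $\tilde d=d$. Let $\lambda$ be the linear part of a right-equivalence, so that $\lambda(C_d)=C_d$.

If $d=0$, then $Ky_{i+2}y_{i+1}$ is the only line of rank one tensors in $L_i(C_0)$. So $\lambda$ preserves each $Ky_i$.

Suppose $d\neq0$, and put $a_i^\pm=y_i\pm\sqrt d\,x_i$. Then
\[
2\sqrt d\,C_d=a_2^+a_1^+a_0^+-a_2^-a_1^-a_0^-.
\]
So over $K(\sqrt d)$, after rescaling two arrows, $C_d$ is $T(\tau)$, and $\G$ is proportional to $G=a_2^-a_1^+a_0^-a_2^+a_1^-a_0^+$. Changing the sign of $\sqrt d$ rotates $G$. Hence each $G^n$ is cyclically equivalent to a potential over $K$, and by Lemma \ref{lem:linear-torus} this potential is fixed by $\lambda$.

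Every cycle of length at least $4$ is a multiple of some $G^n$ plus a potential $\sum_a\omega_a\partial_aC_d$. This is the solvability of a linear system, and it holds over $K(\sqrt d)$, so it holds over $K$. By elimination, $W_P\un S$ for some $S$ fixed by $\lambda$. Therefore
\[
W_{\tP}\un\lambda(W_P)\un\lambda(S)=S\un W_P,
\]
and we can take $\varphi$ unitriangular.

In both cases $\theta=\varphi^{-1}\iota\varphi\iota$ fixes $W_P$, has unipotent linear part, and satisfies $\iota\theta\iota=\theta^{-1}$. Thus $\theta-1$ is nilpotent modulo every power of $\m$. The series $\theta^{1/2}=\sum_n\binom{1/2}{n}(\theta-1)^n$ has coefficients in $\mathbb{Z}[1/2]$ and converges. It is an automorphism, because $(\theta\otimes\theta)^{1/2}=\theta^{1/2}\otimes\theta^{1/2}$. It fixes $W_P$, and $\iota\theta^{1/2}\iota=\theta^{-1/2}$. Since $\iota\varphi\iota=\varphi\theta$, the right-equivalence $\varphi\theta^{1/2}$ commutes with $\iota$.
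\end{proof}

\begin{prop}\label{prop:necessary}
If $W_P\re W_{\tP}$, then there is an odd $\psi$, with $\psi'(0)$ a non-zero square, such that $\tP-P\circ\psi$ is odd and lies in $(t^3\tP'^2)$.
\end{prop}

\begin{proof}
Let $\varphi(W_P)=W_{\tP}$, with $\varphi$ commuting with $\iota$. The number of letters $y$ is then even in each path of $\varphi(x_i)$, and odd in each path of $\varphi(y_i)$. We evaluate $\varphi$ on two representations.

\emph{Step 1: setting $y=0$.} Modulo the arrows $y_i$ we have $\varphi(x_i)=x_iu_i^0(x^3)$ for units $u_i^0\in K[[t]]$. Hence
\begin{equation}\label{eq:phi}
\tP=P\circ\phi,\qquad\phi=tu_0^0u_1^0u_2^0.
\end{equation}
If $\beta_i$ is the coefficient of $y_i$ in $\varphi(y_i)$, the cubic terms give $u_i^0(0)\beta_{i+1}\beta_{i+2}=1$. So $\phi'(0)=(\beta_0\beta_1\beta_2)^{-2}$ is a square.

\emph{Step 2: a representation of rank two.} Put $D=\tP_-'$ and $E=\tP_+'$, so that $D$ is even and $E$ is odd. Let $\rho_0$ be the continuous representation with $K[[\epsilon]]^2$ at each vertex and
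\[
\rho_0(x_i)=X=\begin{pmatrix}\epsilon&0\\0&-\epsilon\end{pmatrix},\qquad
\rho_0(y_i)=Y=\begin{pmatrix}0&-\epsilon^2D(\epsilon^3)\\1&0\end{pmatrix}.
\]
Identify $t$ with $X^3$. Then $YX=-XY$ and $Y^2=-X^2D$. For $h\in K[[t]]$ we have $Yh=\bar hY$, and the trace of $h$ is $2h_+(\epsilon^3)$. All paths act by elements of the ring $\mathcal B=K[[X]]\oplus K[[X]]Y$.

Put $\rho=\rho_0\circ\varphi$. By the parity conditions,
\[
\rho(x_i)=Xu_i,\qquad\rho(y_i)=v_iY
\]
for units $u_i,v_i\in K[[t]]$. The paths of $\varphi(x_i)$ that involve $y$ have length at least $4$, so
\begin{equation}\label{eq:u}
u_i=u_i^0+O(tD).
\end{equation}
We have $\rho_0(\partial_{y_i}W_{\tP})=0$ and $\rho_0(\partial_{x_i}W_{\tP})=X^2E$. As $X^2E\mathcal B$ is a closed two-sided ideal, (F1) gives
\begin{equation}\label{eq:ideal}
\rho(\partial_aW_P)\in X^2E\,\mathcal B\quad\text{for every arrow }a.
\end{equation}

\emph{Step 3: correcting the $u_i$.} We compute $\rho(\partial_{y_i}W_P)=X(u_{i+2}v_{i+1}-v_{i+2}\bar u_{i+1})Y$. Put $c_i=u_{i+2}v_{i+1}\bar v_i$. Then \eqref{eq:ideal} says that $c_i\equiv\bar c_{i-1}$ modulo $tE$ for all $i\in\mathbb{Z}/3$. So all three $c_i$ are congruent to the even unit $c=(c_0)_+$. Define
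\[
\hat u_{i+2}=\frac{c}{v_{i+1}\bar v_i},\qquad
\psi_0=t\hat u_0\hat u_1\hat u_2=\frac{tc^3}{\prod_iv_i\bar v_i}.
\]
Then $\hat u_i=u_i+O(tE)$, and $\psi_0$ is odd.

\emph{Step 4: comparing traces.} Consider
\[
\Phi(s_0,s_1,s_2)=P(ts_0s_1s_2)-tD\sum_is_{i+2}v_{i+1}\bar v_i.
\]
The trace of $\rho(W_P)$ is that of $\Phi(u)$, and the trace of $\rho_0(W_{\tP})$ is that of $\tP-3tD$. These traces are equal and $tD$ is odd, so $\Phi(u)_+=\tP_+$. On the other hand, $\Phi(\hat u)=P\circ\psi_0-3tDc$, so $\Phi(\hat u)_+=P_+\circ\psi_0$. Finally,
\[
\frac{\partial\Phi}{\partial s_i}(u)=tu_{i+1}u_{i+2}P'(tu_0u_1u_2)-tDv_{i+2}\bar v_{i+1}=X\rho(\partial_{x_i}W_P),
\]
which is $O(tE)$ by \eqref{eq:ideal}. Taylor's formula gives $\Phi(\hat u)-\Phi(u)=O(t^2E^2)$. Taking even parts,
\[
P_+\circ\psi_0=\tP_++O(t^2E^2).
\]

\emph{Step 5: conclusion.} By Lemma \ref{lem:hensel}, $P_+\circ\psi_0=\tP_+\circ\chi$ for an odd $\chi=t+O(t^2E)$. Put $\psi=\psi_0\circ\chi^{-1}$. Then $\psi$ and $\tP-P\circ\psi$ are odd. Both $D$ and $E$ are $O(\tP')$, so \eqref{eq:u} and Step 3 give $\psi=\phi+O(t^2\tP')$. In particular, $\psi'(0)=\phi'(0)$ is a non-zero square. By \eqref{eq:phi} we have $P'\circ\phi=O(\tP')$, and therefore
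\[
\tP-P\circ\psi=P\circ\phi-P\circ\psi=O(t^2\tP'^2).
\]
The left side is odd, while $t^2\tP'^2$ is zero or has even order. So the left side is $O(t^3\tP'^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The first assertion is Proposition \ref{prop:normal}. The condition in the second is necessary by Proposition \ref{prop:necessary}. If it holds, then $W_P\re W_{P\circ\psi}$ by Lemma \ref{lem:odd-subst}(2), and $W_{\tP}\re W_{P\circ\psi}$ by Proposition \ref{prop:sufficient} applied to $\tP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:char0}(2)]
Let $P\neq0$ have order $r$. In characteristic zero, $(t^3P'^2)=(t^{2r+1})$. An odd substitution in $\Nott$ makes $P_+$ a monomial, or makes $P$ a monomial if $P_+=0$. We may then discard the odd terms of degree greater than $2r$. This gives the stated forms.

Let $P$ and $\tP$ be two such forms, related by $\psi$. They have the same order, and $\tP_+=P_+\circ\psi$. If $P_+=0$, comparing leading terms gives $\tP=P(\psi'(0)t)$. Otherwise $\psi$ takes a monomial to a monomial, so it is linear. Then $\tP-P\circ\psi$ is a polynomial of degree less than $2r$ and divisible by $t^{2r+1}$, so it vanishes.

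By \eqref{eq:scaling}, weakly right-equivalent forms satisfy $\tP=\lambda P(\nu t)$ for some $\lambda,\nu\in K^\times$. For the family $t^3+t^4+ct^5$ this forces $\lambda=\nu=1$.
\end{proof}

\begin{remark}\label{rem:jacobian}
In characteristic zero, the potentials $W_{t^3+t^4+ct^5}$ have isomorphic Jacobian algebras. Indeed, for even units $u,v$, the substitution $x\mapsto xu(x^3)$, $y\mapsto yv(x^3)$ takes $J(W_P)$ to $J(W_{\tP})$, where $\tP'=(u/v)^2P'(tu^3)$. Choose $u$ so that $\psi=tu^3$ solves $3\psi=t(3+5c\psi^2)$. Then $P'(\psi)$ is $3t^2+4t^3$ times an even series with constant term $1$. A suitable $v$ now gives $\tP=t^3+t^4$.
\end{remark}

\section{Surfaces with at least two punctures}\label{sec:many}

In this section $|\MM|\geq2$ and $K$ is arbitrary.

\begin{lemma}\label{lem:many}
There is a triangulation $\tau$ satisfying the hypotheses of Theorem \ref{thm:unitriangular}, with no double arrows in $Q(\tau)$, such that $S(\tau,F)$ can be non-degenerate only if $F_p'(0)\neq0$ for all $p$.
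\end{lemma}

\begin{proof}
For $|\MM|=2$ take the triangulation of \cite[Example 4.2]{GLM}, obtained by joining the centre of the standard $4\gamma$-gon to its vertices. It has valencies $4\gamma$ and $8\gamma$, and no double arrows. Its dual graph is a circuit with chords. For this triangulation, \cite[Proposition 4.4]{GLM} states that both cycles $\G_p$ appear in any non-degenerate $S(\tau,F)$.

For $|\MM|=3$, glue the opposite sides of a $(4\gamma+2)$-gon and join its centre to its vertices. No arc is a loop, and all valencies are at least $4$. To add a puncture, place it on an arc and join it to the opposite corners of the two adjacent triangles. This preserves both properties.

Fix such a loop-free $\tau$. The closed walk in the dual graph around an endpoint of an arc crosses that arc exactly once, so every edge lies on a circuit. Two sides of a triangle share exactly one endpoint, and the two arrows leaving an arc lie at different endpoints of it. So there are no double arrows. An arrow between two arcs incident to $p$ is a corner at $p$, since otherwise the third side of its triangle would be a loop. Thus $\G_p$ is a full subquiver, and (F4) applies.
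\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By (F3) we may take $\tau$ as in Lemma \ref{lem:many}. For $\mathbf c\in(K^\times)^{\MM}$ put $S_{\mathbf c}=T(\tau)+\sum_pc_p\G_p$. These potentials are non-degenerate by \cite[\S9]{LF}. By Lemmas \ref{lem:simple}(1) and \ref{lem:many} and Theorem \ref{thm:unitriangular}(2), every non-degenerate potential is right-equivalent to one of them.

Theorem \ref{thm:unitriangular}(2) also shows that $S_{\mathbf c}\un S_{\mathbf c'}$ only if $\mathbf c=\mathbf c'$. By Lemma \ref{lem:simple}(2), it follows that $S_{\mathbf c}\re S_{\mathbf c'}$ if and only if $\prod_pc_p=\prod_pc_p'$.

Finally, $\tau$ has $4\gamma-4+2|\MM|$ triangles. Dividing one arrow in each of them by $\lambda$ takes $\lambda S_{\mathbf c}$ to a potential $S_{\mathbf c'}$ with $\prod_pc_p'=\lambda^{-(4\gamma-4+|\MM|)}\prod_pc_p$. This gives the weak classes.
\end{proof}

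In particular, the uniqueness statement of \cite[Theorem 1.1(2)]{GLM} holds over $K$ exactly when every element of $K^\times$ is a $(4\gamma-2)$-th power.

\end{document}
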